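# PCA CONSISTENCY AND LIMITING ANGLES FOR ARBITRARY DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

Sharp results on Principal Component Analysis (PCA) in high dimensions generally rest on a model for the dependence among the variables: independence, mixing, concentration of quadratic forms, or mixtures of these. We develop a theory that uses no such model and no relation between the dimension $d$ and the sample size $n$. First, a form of the geometric representation of high dimensional data is shown to hold for every distribution with a covariance matrix. It yields necessary and sufficient conditions for a leading population eigenspace to be recovered by the sample components, or to be invisible to them. Both are decided by the law of the squared length of the noise divided by $n\lambda_1$. Second, we determine what happens between these extremes. As $n\to\infty$, the spectral measures of the sample covariance matrix are asymptotically nonrandom if and only if one explicit Lindeberg-type quantity tends to zero. They are then always given by the same matrix equation, which determines the angles of all well-separated sample components. The underlying bounds are nonasymptotic and dimension-free.

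**1. Introduction and summary.** A scatterplot of the first few Principal Component (PC) scores is informative only if the sample PC directions are related to those of the population. When variables greatly outnumber observations, this relation can fail completely. Jung and Marron [12] studied the question in the High Dimension, Low Sample Size (HDLSS) limit, where $d\to\infty$ with $n$ fixed, and distinguished three outcomes.

1. *Consistency*: a sample direction approaches the corresponding population direction.
2. *Subspace consistency*: it approaches the span of a group of population directions.
3. *Strong inconsistency*: it becomes perpendicular to the population direction.

For a single spike $\lambda_1\asymp d^\alpha$, with the other eigenvalues summing to order $d$, they found consistency for $\alpha>1$ and strong inconsistency for $\alpha<1$. They assumed fourth moments, a sphericity condition and $\rho$-mixing of the PC scores. These give the geometric representation of [2, 10], in which the noise vectors are nearly orthogonal and of nearly equal length. An example of Kent in [12] shows that this representation can fail without mixing.

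The theory has since been extended to the boundary $\alpha=1$ [13] and to growing $n$ [21, 22, 24]. For $d$ proportional to $n$ there is the phase transition of [4, 20]. For Gaussian data the size of the covariance error is known for every spectrum [14], and upper bounds of the same form hold under moment conditions [1]. Yata and Aoshima [26, 27] gave sufficient conditions for consistency without mixing, and found that the Gram matrix can then approach a random diagonal matrix. Particular mixture models are treated in [6, 11].

Exact formulas in random matrix theory have a similar restriction. Independence of the coordinates can be replaced by concentration of the quadratic forms $X'AX$ [3, 16, 17, 25], and this is also the hypothesis of the recent local laws [8, 18]. Elliptical distributions require a different equation [7]. Within the classical theory the hypothesis cannot be dropped, since Yaskov [25] showed that a version of it is necessary for the Marchenko–Pastur law.

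This leaves the basic question open: *given an arbitrary distribution, what does PCA recover?* We give the following answers.

- Section 2 proves a geometric representation for all distributions and all $n,d$ (Theorem 1).
- Section 3 characterizes recovery and invisibility of a leading eigenspace, for fixed or growing $n$ (Theorem 2). Nothing is assumed about the noise, or about its dependence on the signal. Theorem 3 gives a necessary and sufficient condition for components of any index and size.
- Section 4 contains the main theorem (Theorem 4). It identifies exactly when the spectral measures of the sample covariance matrix, which encode the angles, are asymptotically nonrandom, and it computes them whenever they are. Uniformly integrable squared marginals suffice, however dependent the variables may be.

Proofs are in Section 5.

The results have two limits. They group together eigenvalues whose relative distance tends to zero, so they do not replace local laws or small-gap perturbation theory. They also identify sample components by their eigenvalues rather than their ranks, because a single very long observation can change every rank. Corollaries 2–4 translate them into statements about individual components.

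1.1. *General setting.* Let $X\in\mathbf R^d$ have mean zero and covariance matrix $\Sigma\ne0$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ and orthonormal eigenvectors $u_j$. From independent copies $X_1,\dots,X_n$ form
$$S=n^{-1}\sum_{i=1}^nX_iX_i',$$
with eigenvalues $\hat\lambda_1\ge\dots\ge\hat\lambda_d$ and orthonormal eigenvectors $\hat u_i$. Directions do not depend on the unit of measurement, so **from now on $\lambda_1=1$**.

Limits are taken along an arbitrary sequence of problems, in which $d$, $n$ and the law of $X$ may all vary. The sample size may stay fixed unless stated otherwise. Limits of random quantities are in probability, and limits of matrices are in the operator norm $\|\cdot\|$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the positive semidefinite order.

Let $\mathcal C$ be the space of continuous functions on $[0,\infty)$ with a finite limit at infinity. For a unit vector $u$, the *spectral measure*
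$$\nu_u=\sum_{i=1}^d(u'\hat u_i)^2\,\delta_{\hat\lambda_i}$$
records the squared cosines between $u$ and the sample directions. It satisfies $\int f\,d\nu_u=u'f(S)u$. We often use $G(t)=(I+S/t)^{-1}$, for $t>0$.

For a set $J$ of $k$ indices, with $k$ fixed, let $U$ have columns $u_j$, $j\in J$. Define the signal, the noise and the *relative noise length* by
$$Y=U'X,\qquad N=X-UY,\qquad R=|N|^2/n.$$
In the original units $R=|N|^2/(n\lambda_1)$. Note that $\mathrm E NY'=0$ and $\mathrm ENN'\preceq I$. Put $S_J=U'SU$ and $S_N=n^{-1}\sum_iN_iN_i'$.

**2. Geometric representation for arbitrary distributions.** In general the Gram matrix of the noise is not close to its diagonal. PCA, however, depends on it through the ridge regression of the signal on the noise. For this purpose the off-diagonal entries can always be deleted, at the price of a controlled relative error.

Let $(y_i,N_i)$, $i\le n$, be independent copies of any square integrable pair $(y,N)\in\mathbf R\times\mathbf R^d$. Fix $t>0$. Let $\mathbf W$ have columns $W_i=N_i/\sqrt{nt}$, let $\mathbf y=n^{-1/2}(y_1,\dots,y_n)'$, and let $D$ be the diagonal part of $\Gamma=\mathbf W'\mathbf W$. Define
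$$a=\mathbf y'(I+\Gamma)^{-1}\mathbf y,\qquad\beta=\mathbf W(I+\Gamma)^{-1}\mathbf y,$$
and define $a^\circ,\beta^\circ$ in the same way with $D$ in place of $\Gamma$. With $w=|N|^2/(nt)$, put
$$p=\mathrm E\frac{y^2}{1+w},\qquad q=\mathrm E\frac{y^2w}{1+w},\qquad v=\mathrm E\frac{y^2w}{(1+w)^2},\qquad b=\frac1{\sqrt t}\,\mathrm E\frac{yN}{1+w}.$$

THEOREM 1. *Suppose $\mathrm EyN=0$ and $\mathrm ENN'\preceq\kappa tI$, with $\kappa\le1$. Then, for all $n$ and $d$:*

(i) $|\mathrm Ea-p|\le\kappa\min(p,q)$;

(ii) $\mathrm E|\beta-\beta^\circ|^2\le\frac\kappa4\mathrm E|\beta^\circ|^2$, *and* $\frac12(v+|b|^2)\le\mathrm E|\beta^\circ|^2\le v+|b|^2$;

(iii) $\mathrm E|a-a^\circ|\le2\sqrt\kappa\,p$.

The covariance condition is only a choice of the scale $t$. In a spiked model $\kappa\to0$ at every fixed scale, and the representation becomes exact.

COROLLARY 1. *Let $J=\{1,\dots,k\}$ and $\lambda_{k+1}\to0$. For any behavior of $n$ and every $t>0$,*
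$$U'G(t)U-\Big(I+\frac1n\sum_{i=1}^n\frac{Y_iY_i'}{t+R_i}\Big)^{-1}\longrightarrow0.\tag{2.1}$$

For $k=1$ and $R_i\equiv c$, the second term corresponds to a spectral measure with mass $S_J/(S_J+c)$ at $S_J+c$ and the rest at zero. This is the boundary angle of [13, 22]. In (2.1) the lengths may be random and may depend arbitrarily on the scores.

REMARK. Under the stronger condition $\sum_{j>k}\lambda_j^2\to0$, the eigenvalues can be ranked too. The off-diagonal part of $(N_i'N_l/n)_{i,l}$ has expected squared Frobenius norm at most $\sum_{j>k}\lambda_j^2$. Hence, for any behavior of $n$,
$$\|S_N\|-\max_iR_i\longrightarrow0.\tag{2.2}$$

**3. Consistency and strong inconsistency of PC directions.**

3.1. *Criteria for a leading eigenspace.* We call the span of $U$

- *recovered* if $f(S)U-Uf(S_J)\to0$ for all $f\in\mathcal C$;
- *invisible* if $f(S)U-f(0)U\to0$ for all $f\in\mathcal C$;
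- *asymptotically invariant* if $(I-UU')f(S)U\to0$ for all $f\in\mathcal C$.

Recovery says that on this space PCA acts as if the noise had been removed. If $S_Je=\theta e$, then $Ue$ lies asymptotically in the span of the $\hat u_i$ with $|\hat\lambda_i-\theta|\le\epsilon$, for every $\epsilon>0$. Invisibility says that the space becomes perpendicular to the span of *all* the $\hat u_i$ with $\hat\lambda_i>\epsilon$. Each property implies asymptotic invariance. These notions are of interest when the eigenvalues in $J$ are comparable to $\lambda_1$; smaller ones are treated in Section 3.3.

THEOREM 2. *Suppose that $|Y|^2$ is uniformly integrable along the sequence. For any behavior of $n$ and $d$, the span of $U$ is*

(i) *recovered if and only if*
$$\mathrm E\frac{|Y|^2R}{1+R}\to0;\tag{3.1}$$

(ii) *invisible if and only if*
$$\mathrm E\frac{|Y|^2}{1+R}\to0;\tag{3.2}$$

(iii) *asymptotically invariant if and only if*
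$$\mathrm E\frac{|Y|^2R}{(1+R)^2}+\Big\|\mathrm E\frac{NY'}{1+R}\Big\|_F^2\to0.\tag{3.3}$$

Thus recovery means $R\to0$, and invisibility means $R\to\infty$, on the observations that carry the signal. When $R$ concentrates at order $d^{1-\alpha}/n$ and $n$ is fixed, this gives the threshold $\alpha=1$ of [12]. In general the typical value of $R$ matters rather than its mean, so no condition on $\Sigma$ alone can be necessary and sufficient.

The first term in (3.3) is a variance, produced by observations with $R$ of order one. The second is a bias. It arises because PCA implicitly gives each observation the weight $1/(1+R)$.

3.2. *The first $k$ sample directions.* Let $J=\{1,\dots,k\}$. As in [12], subspace consistency means that
$$\mathrm{Angle}(\hat u_i,\mathrm{span}\{u_1,\dots,u_k\})\to0\qquad\text{for all }i\le k.$$
Put $\Delta=\lambda_{\min}(S_J)-\|S_N\|$.

COROLLARY 2. *Let $|Y|^2$ be uniformly integrable. Subspace consistency implies (3.1) and $\min(\Delta,0)\to0$. Conversely, it holds if (3.1) holds and $\lim_{\delta\downarrow0}\liminf P(\Delta>\delta)=1$.*

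In the HDLSS limit the side condition disappears.

COROLLARY 3. *Let $n\ge k$ be fixed and $d\ge n$. Suppose that $|Y|^2$ is uniformly integrable, and that no weak limit point of the laws of $Y$ charges a proper linear subspace of $\mathbf R^k$. Then:*

(i) *subspace consistency holds if and only if $R\to0$;*

(ii) *all of $\hat u_1,\dots,\hat u_n$ become perpendicular to $\mathrm{span}\{u_1,\dots,u_k\}$ if and only if $R\to\infty$.*

In the next two examples $n\to\infty$ and $d/n^2\to\infty$. The vector $\omega$ is uniform on the unit sphere orthogonal to the signal directions, signs are fair, and all ingredients are independent.

EXAMPLE 3.1 (Exchange of ranks). Let $\gamma,c\in(0,1)$ with $\gamma+c>1$. With equal probabilities let
$$X=\pm\sqrt2\,u_1\qquad\text{or}\qquad X=\pm\sqrt{2\gamma}\,u_2+\sqrt{nc}\,\omega.$$
Then $\lambda_1=1$ and $\lambda_2=\gamma$. The vector $u_1$ is an exact sample eigenvector, with eigenvalue tending to 1. The second group of observations produces an eigenvalue tending to $\gamma+c$, and its others are at most $c+o_p(1)$. So $\hat u_1$ is strongly inconsistent, while $\hat u_2$ is consistent for $u_1$.

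EXAMPLE 3.2 (A phase transition caused by dependence). Let $X=\pm u_1+\sqrt{nR}\,\omega$, where $R/c$ has density $2(1-x)$ on $[0,1]$. This is a scale mixture in the spirit of Kent's example; compare also [11]. By (2.1), $\nu_{u_1}$ converges weakly to the measure $\nu$ given by
$$\int\frac{\nu(dx)}{x-z}=-\frac1{z\{1+\mathrm E(R-z)^{-1}\}}.$$
There is no atom at zero, since $\mathrm ER^{-1}=\infty$. There is none in $(0,c)$, since the boundary values of $\mathrm E(R-z)^{-1}$ have positive imaginary part there. Finally, $\mathrm E(c-R)^{-1}=2/c$.

If $c>2$, it follows that $\nu$ has no atoms, so $\max_i|u_1'\hat u_i|\to0$. If $c<2$, there is one atom, at the root $\theta>c$ of $\mathrm E(\theta-R)^{-1}=1$. By (2.2) and $\hat\lambda_2\le\|S_N\|$, it belongs to $\hat u_1$, and
$$(u_1'\hat u_1)^2\to\{\theta\,\mathrm E(\theta-R)^{-2}\}^{-1}.$$
Gaussian data with the same covariance matrix give the positive limit $1/(1+c/3)$ for every $c$.

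3.3. *Components of any size.* For a component whose eigenvalue may be far below $\lambda_1$, the role of $R$ is taken by the *leverage*
$$\rho_j=n^{-1}X'(\Sigma+\lambda_jI)^{-1}X.$$
The index $j$ may vary along the sequence, provided $\lambda_j>0$.

THEOREM 3. *Let $n\to\infty$. Suppose that the variables $(v'X)^2/v'\Sigma v$, over all $v$ with $v'\Sigma v>0$ and along the sequence, are uniformly integrable. Suppose also that no weak limit point of the laws of $u_j'X/\sqrt{\lambda_j}$ has an atom at zero. Then*
$$\mathrm{Angle}\big(u_j,\ \mathrm{span}\{\hat u_i:|\hat\lambda_i/\lambda_j-1|\le\epsilon\}\big)\to0\quad\text{for every }\epsilon>0\tag{3.4}$$
*if and only if $\rho_j\to0$.*

This allows any number of tiers of eigenvalues, or none. By Markov's inequality, $\sum_i\lambda_i/(\lambda_i+\lambda_j)=o(n)$ is sufficient.

**4. Limiting angles.** We now make no separation into signal and noise.

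4.1. *Main theorem.* For $t\ge4$, consider the following equation for a positive semidefinite $d\times d$ matrix:
$$K=\Big(I+\mathrm E\,\frac{XX'}{t+X'KX/n}\Big)^{-1}.\tag{4.1}$$
If $X'KX$ is replaced by its mean, this is the equation of Marchenko and Pastur [19]. Equations that keep the quadratic form inside the expectation belong to the family of Girko's canonical equations [9], and describe operator-valued compound free Poisson laws [23]. What we add is the exact domain on which (4.1) is valid.

PROPOSITION 1. *For each $t\ge4$, equation (4.1) has a unique positive semidefinite solution $K(t)$. There is a unique measure $\mu$ on $[0,\infty)$, with positive semidefinite values and total mass $I$, such that*
$$K(t)=\int\frac t{t+x}\,\mu(dx),\qquad t\ge4.$$

Write $\mu_u=u'\mu(\cdot)u$, and define
$$\ell=n\sup_{|v|=1}\mathrm E\Big[\Big(\frac{(v'X)^2}{n+|X|^2}\Big)^2\Big],\qquad L=n\sup_{|v|=1}\mathrm E\min\Big\{1,\frac{(v'X)^4}{n^2}\Big\}.$$
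Clearly $\ell\le L$.

THEOREM 4 (Main theorem). (1) *For every distribution, every $n$ and $d$, and every $t\ge4$,*
$$\frac1{t^2}\Big(\frac{2\ell}5-\frac1n\Big)\le\sup_{|u|=1}\mathrm{Var}\big(u'G(t)u\big)\le\sup_{|u|=1}\mathrm E\big(u'\{G(t)-K(t)\}u\big)^2\le18\Big(\min\{L,\ell^{1/3}\}+\frac1{n^2}\Big).$$

(2) *If $n\to\infty$, the following are equivalent:*

(a) $\ell\to0$;

(b) $\sup_{|u|=1}\mathrm{Var}\big(\int f\,d\nu_u\big)\to0$ *for every* $f\in\mathcal C$;

(c) $\sup_{|u|=1}\mathrm E\big|\int f\,d\nu_u-\int f\,d\mu_u\big|\to0$ *for every* $f\in\mathcal C$.

Hence no form of dependence among the variables can produce a nonrandom law other than (4.1).

REMARK. If $n\to\infty$, condition (a) holds whenever the variables $(v'X)^2$, $|v|=1$, are uniformly integrable. More quantitatively, $L\le n^{1-s/2}\sup_{|v|=1}\mathrm E|v'X|^s$ for $2\le s\le4$. Bounded fourth marginal moments therefore give the error $O(n^{-1/2})$ in every dimension, and this rate cannot be improved even for $d=1$.

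For an example where (a) fails, take $d=n$ and let $X$ be uniform on the $2d$ signed coordinate vectors of length $\sqrt d$. Then $\ell\ge1/4$. The spectral measure of a coordinate vector is a point mass at an asymptotically Poisson location.

4.2. *Corollary to the main theorem.* The measure $\mu$ determines the orientation of any component, or group of components, that stands apart in the scree plot.

COROLLARY 4. *Let $n\to\infty$ and $\ell\to0$. Let $u,v$ be nonrandom unit vectors, and fix $\delta,M>0$.*

(i) *Uniformly over the intervals $B\subset[0,M]$ whose endpoints are at distance at least $\delta$ from all sample eigenvalues,*
$$\sum_{i:\hat\lambda_i\in B}(u'\hat u_i)(v'\hat u_i)=u'\mu(B)v+o_p(1).$$

(ii) $\max_i(u'\hat u_i)^2\le\sup_x\mu_u([x-\delta,x+\delta])+o_p(1)$.

The interval in (i) may be chosen after seeing the data. If it contains only $\hat\lambda_i$, then
$$\cos^2\mathrm{Angle}(\hat u_i,u_j)=\mu_{u_j}(B)+o_p(1)$$
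for each $j$. By (ii), if $\mu_{u_j}$ converges to a measure without atoms, then every sample direction is strongly inconsistent for $u_j$.

**5. Proofs.**

5.1. *Proofs of Theorem 1 and Corollary 1.* Let $\alpha=(I+D)^{-1}\mathbf y$ and $r=(\Gamma-D)\alpha$. Then $(I+\Gamma)\alpha=\mathbf y+r$, which gives
$$\beta=\beta^\circ-\mathbf W(I+\Gamma)^{-1}r,\qquad a=a^\circ-\alpha'r+r'(I+\Gamma)^{-1}r.\tag{5.1}$$
The vectors $\alpha_iW_i$ are independent, with mean $b/n$ and expected squared norm $v/n$. Their sum is $\beta^\circ$, and $r_i=W_i'\sum_{l\ne i}\alpha_lW_l$. Since $\mathrm EW_iW_i'\preceq(\kappa/n)I$, we obtain
$$\mathrm E|\beta^\circ|^2=v+(1-n^{-1})|b|^2,\qquad\mathrm E\alpha'r=(1-n^{-1})|b|^2,\qquad\mathrm E|r|^2\le\kappa\,\mathrm E|\beta^\circ|^2.\tag{5.2}$$
Now $\|\mathbf W(I+\Gamma)^{-1}\|\le1/2$, and for $n=1$ Jensen's inequality gives $|b|^2\le v$. This proves (ii).

Because $\mathrm EyN=0$, we also have $b=-t^{-1/2}\mathrm E\{yNw/(1+w)\}$. Applying the Cauchy–Schwarz inequality to $e'b$, for unit $e$, in both representations gives
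$$|b|^2\le\kappa\min\Big\{\mathrm E\frac{y^2}{(1+w)^2},\ \mathrm E\frac{y^2w^2}{(1+w)^2}\Big\}=\kappa\{\min(p,q)-v\}.$$
Thus $|b|^2$ and $\mathrm E|r|^2$ are both at most $\kappa\min(p,q)$. By (5.1) and (5.2),
$$-|b|^2\le\mathrm Ea-p\le\mathrm E|r|^2,$$
which proves (i). Part (iii) follows from $|a-a^\circ|\le|\alpha||r|+|r|^2$ and $\mathrm E|\alpha|^2\le p$. $\square$

To connect this with PCA, let $\mathbf Y$ have rows $Y_i'/\sqrt n$, and put
$$A=\mathbf Y'(I+\Gamma)^{-1}\mathbf Y,\qquad B=\mathbf W(I+\Gamma)^{-1}\mathbf Y.$$
Block inversion of $I+S/t$ gives
$$U'G(t)U=(I+A/t)^{-1},\qquad(I-UU')G(t)U=-t^{-1/2}B(I+A/t)^{-1}.\tag{5.3}$$
Since $S_J=\mathbf Y'\mathbf Y$, we also have
$$B'B\preceq A\preceq S_J,\qquad B'B\preceq S_J-A.\tag{5.4}$$
For Corollary 1, apply Theorem 1(iii) to $y=e'Y$, $e\in\mathbf R^k$, with $\kappa=\lambda_{k+1}/t$. By polarization, $A/t-n^{-1}\sum_iY_iY_i'/(t+R_i)\to0$. Now use (5.3). $\square$

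5.2. *Proof of Theorem 2.* Take $t=4$ and $\kappa=1/4$, and write $G=G(4)$.

Suppose that $GU-UM\to0$ for random matrices $0\preceq M\preceq I$. Then $G^mU-UM^m\to0$ for every $m$. By polynomial approximation, $h(G)U-Uh(M)\to0$ for every continuous $h$ on $[0,1]$. Every $f\in\mathcal C$ has the form $h(4/(4+x))$. Taking $M=(I+S_J/4)^{-1}$, $M=I$ and $M=U'GU$ in turn shows that each of the three properties need only be checked for $f(S)=G$.

The variable $\operatorname{tr}S_J$ is an average of copies of $|Y|^2$, so it is uniformly integrable and, in particular, tight. By (5.3) and (5.4), recovery, invisibility and asymptotic invariance are respectively equivalent to
$$\operatorname{tr}(S_J-A)\to0,\qquad\operatorname{tr}A\to0,\qquad\|B\|_F^2\to0.$$
All three variables lie between $0$ and $\operatorname{tr}S_J$. Their convergence in probability is therefore equivalent to convergence in mean.

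Apply Theorem 1 to each coordinate of $Y$, noting that $\mathrm E|\mathbf y|^2=p+q$. The three means are bounded above and below by absolute constants times the expressions in (3.1)–(3.3), with $R/4$ in place of $R$.

Replacing $R/4$ by $R$ changes the scalar expectations by bounded factors. By the Cauchy–Schwarz inequality, the change in the matrix expectation has squared Frobenius norm at most
$$\mathrm E\Big[|Y|^2\Big(\frac{3R}{(4+R)(1+R)}\Big)^2\Big]\le\mathrm E\frac{|Y|^2R}{(1+R)^2}.$$
So the two versions of (3.3) are also equivalent. $\square$

5.3. *Proofs of Corollaries 2 and 3.* Let $P=UU'$, and let $\hat P$ project onto $\hat u_1,\dots,\hat u_k$. Subspace consistency means $\hat P-P\to0$.

Suppose it holds. Since $\hat\lambda_1|U'\hat u_1|^2\le\operatorname{tr}S_J$, the norm $\|S\|$ is tight. The blocks of $S$ relative to $P$ and to $\hat P$ therefore differ by $o_p(1)$. It follows that $\Delta=\hat\lambda_k-\hat\lambda_{k+1}+o_p(1)$ and $SU-US_J\to0$. The latter gives $GU-U(I+S_J/4)^{-1}\to0$, which is recovery. Theorem 2 gives (3.1).

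Conversely, assume (3.1), and let $S_Je=\theta e$ with $|e|=1$. Recovery gives
$$\sum_i\Big(\frac4{4+\hat\lambda_i}-\frac4{4+\theta}\Big)^2(\hat u_i'Ue)^2\to0.$$
By the min–max principle, $\hat\lambda_i\le\|S_N\|\le\theta-\Delta$ for $i>k$. Since $\theta$ is tight, the condition on $\Delta$ gives $(I-\hat P)Ue\to0$. Applying this to an eigenbasis of $S_J$ proves Corollary 2.

Under the assumptions of Corollary 3, both $|Y|$ and $\lambda_{\min}(S_J)$ are bounded away from zero in probability. Hence (3.1) is equivalent to $R\to0$, and (3.2) is equivalent to $R\to\infty$. Since $\|S_N\|\le\sum_iR_i$, part (i) follows from Corollary 2.

If $U'\hat u_i\to0$ for all $i\le n$, then the span of $U$ is invisible, so $R\to\infty$. Suppose conversely that $R\to\infty$. For $i\ne l$, the projection of $N_i$ on the direction of $N_l$ has second moment at most 1. The directions of $N_1,\dots,N_n$ thus become orthogonal, and the $n$th eigenvalue of $S_N$ tends to infinity. That eigenvalue is at most $\hat\lambda_n$. Therefore $|U'\hat u_i|^2\le\operatorname{tr}S_J/\hat\lambda_n\to0$ for $i\le n$. $\square$

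5.4. *Proof of Theorem 3.* Write $t=\lambda_j$, $u=u_j$ and $\rho=\rho_j$. Let $Z=(\Sigma+tI)^{-1/2}X$, so that $|Z|^2=n\rho$ and $C:=\mathrm EZZ'\preceq I$. Put
$$Q=(\Sigma+tI)^{-1/2}(S+tI)(\Sigma+tI)^{-1/2}=I-C+\frac1n\sum_iZ_iZ_i'.$$
If $\nu$ is the spectral measure of $S/t$ at $u$, then
$$u'Q^{-1}u=\int\frac2{1+x}\,\nu(dx).\tag{5.5}$$
Statement (3.4) says that $\nu$ converges weakly to $\delta_1$.

*Sufficiency.* We use truncation and contraction, in the manner of [15]. Let $\phi(x)=\min(x^2,M^2)$ and $Z^\circ=Z1\{\rho\le\delta\}$. By the symmetrization and contraction inequalities [5, Chapter 11], the expected supremum below is at most twice the Lipschitz constant of $\phi$ times the corresponding linear Rademacher average. Thus, with independent fair signs $\varepsilon_i$,
$$\mathrm E\sup_{|v|\le1}\Big\{\mathrm E\phi(v'Z^\circ)-\frac1n\sum_i\phi(v'Z_i^\circ)\Big\}\le4M\,\mathrm E\Big|\frac1n\sum_i\varepsilon_iZ_i^\circ\Big|\le4M\sqrt\delta.$$
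Moreover,
$$v'Cv-\mathrm E\phi(v'Z^\circ)\le\mathrm E\{(v'Z)^2-M^2\}_++M^2P(\rho>\delta).$$
Take the limit along the sequence, then let $\delta\downarrow0$, and then let $M\to\infty$. Uniform integrability gives $\lambda_{\min}(Q)\ge1-o_p(1)$. It also gives $u'Su/t\to1$, by the weak law of large numbers. Hence
$$0\le\int\frac{(x-1)^2}{1+x}\,\nu(dx)=\frac{u'Su}t-3+2u'Q^{-1}u\le o_p(1),$$
which proves (3.4).

*Necessity.* Put
$$\xi=u'Z,\qquad\gamma=\mathrm E\frac{\xi^2\rho}{1+\rho},\qquad m=\mathrm E\frac{\xi Z}{1+\rho},\qquad h=\frac1n\sum_i\Big(\frac{\xi_iZ_i}{1+|Z_i|^2/n}-m\Big).$$
We have $|m|\le1$. The summands of $h$ are independent and centered, so
$$\mathrm Eh'(Q-I)u=\gamma-m'Cu/n\ge\gamma-1/n,\qquad\mathrm E|h|^2\le\gamma.$$
Separating the first summand of $h$ from the others gives
$$\mathrm E(Z_1'h)^2\le\gamma+\mathrm E\Big(\frac{\xi\rho}{1+\rho}-\frac{Z'm}n\Big)^2\le3\gamma+\frac2{n^2}.$$
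Consequently $\mathrm Eh'Qh\le4\gamma+2/n^2$. Use $u'Q^{-1}u\ge2u'x-x'Qx$ with $x=u-h/4$, and note that $\mathrm EQ=I$. This yields
$$\mathrm Eu'Q^{-1}u\ge1+\frac\gamma4-\frac1n.$$
Under (3.4), the left side tends to 1, by (5.5) and bounded convergence. Thus $\gamma\to0$. Since $\xi=u_j'X/\sqrt{2\lambda_j}$ has no limiting atom at zero, $\rho\to0$. $\square$

5.5. *Proof of Theorem 4(1).* Put $\kappa=1/t\le1/4$ and $W_i=X_i/\sqrt{nt}$. Let $W$ be a further independent copy, so that $n\mathrm EWW'\preceq\kappa I$. For $0\le m\le n$, define
$$G_m=\Big(I+\sum_{i\le m}W_iW_i'\Big)^{-1}.$$
Then $G_n=G(t)$, and
$$G_m=G_{m-1}-\frac{G_{m-1}W_mW_m'G_{m-1}}{1+W_m'G_{m-1}W_m}.\tag{5.6}$$
We follow the usual leave-one-out scheme, passing through $\mathrm EG_{n-1}$ as in [17]. That scheme ordinarily controls $W'G_{n-1}W$ through the randomness of $W$, which requires concentration of quadratic forms. Here we hold $W$ fixed and use only the randomness of $G_{n-1}$.

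*Step 1: the equation is stable.* Let
$$M(K)=n\,\mathrm E\frac{WW'}{1+W'KW},\qquad\Phi(K)=(I+M(K))^{-1}.$$
Equation (4.1) reads $K=\Phi(K)$. The map $\Phi$ sends every positive semidefinite matrix into $\mathcal K=\{K:\frac45I\preceq K\preceq I\}$. For $K_1,K_2\in\mathcal K$,
$$\Big|\frac1{1+W'K_1W}-\frac1{1+W'K_2W}\Big|\le\frac{|W|^2}{(1+\frac45|W|^2)^2}\|K_1-K_2\|\le\|K_1-K_2\|.$$
Hence $\|\Phi(K_1)-\Phi(K_2)\|\le\kappa\|K_1-K_2\|$. So (4.1) has a unique positive semidefinite solution $K$, and
$$\|H-K\|\le2\|H-\Phi(H)\|\qquad\text{for all }H\in\mathcal K.\tag{5.7}$$

*Step 2: nearly redundant observations carry little variance.* Define
$$T_m(x)=\frac{1+|x|^2}{1+x'G_mx}.$$
This is large only when $x$ is long and is nearly explained by earlier observations. For a unit vector $u$, we claim that
$$\Theta_m:=n\,\mathrm E\big[(W'G_mu)^2\,T_m(W)\big]\le1,\qquad0\le m\le n.\tag{5.8}$$

Let $e=W/|W|$, chosen as any unit vector when $W=0$. Since $G_m\preceq I$,
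$$T_m(W)\le\frac1{e'G_me}\le e'G_m^{-1}e=1+\sum_{i\le m}(e'W_i)^2.$$
By symmetry among $W_1,\dots,W_m$,
$$\Theta_m\le\kappa+nm\,\mathrm E\big[(W'G_mu)^2(e'W_m)^2\big].$$
Write $F=G_{m-1}$ and $s=W_m'FW_m$. By (5.6),
$$(W'G_mu)^2\le2(W'Fu)^2+2\,\frac{(W'FW_m)^2(W_m'Fu)^2}{(1+s)^2}.$$
In the first term, integrate over $W_m$ and then over $W$. Its contribution is at most $2\kappa^2$. In the second, use $(e'W_m)^2\le|W_m|^2$, integrate over $W$, and use $|FW_m|^2\le s$. Its contribution is at most
$$2\kappa m\,\mathrm E\frac{s|W_m|^2(W_m'Fu)^2}{(1+s)^2}\le2\kappa\,\Theta_{m-1}.$$
Thus
$$\Theta_m\le\kappa+2\kappa^2+2\kappa\Theta_{m-1}\le\tfrac38+\tfrac12\Theta_{m-1}.$$
Since $\Theta_0\le\kappa$, (5.8) follows by induction.

*Step 3: the variance.* We use the Efron–Stein inequality [5, Chapter 3] in the following form. If $\zeta$ is a function of independent variables and $\zeta_i$ does not depend on the $i$th of them, then $\mathrm{Var}\,\zeta\le\sum_i\mathrm E(\zeta-\zeta_i)^2$. With (5.6), for $1\le m\le n$ this gives
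$$\mathrm{Var}(u'G_mu)\le n\,\mathrm E\chi^2,\qquad\chi=\frac{(W'G_{m-1}u)^2}{1+W'G_{m-1}W}.$$
By the Cauchy–Schwarz inequality, $\chi\le\min\{1,(W'G_{m-1}u)^2\}$. The vector $G_{m-1}u$ is independent of $W$ and has norm at most 1. Hence $n\mathrm E\chi^2\le L$.

For a second bound, write $\chi=\eta\,T_{m-1}(W)$, where $\eta=(W'G_{m-1}u)^2/(1+|W|^2)$ satisfies $n\mathrm E\eta^2\le\ell$. Split according to whether $T_{m-1}(W)\le\tau$. On the complementary event use $\chi^2\le(W'G_{m-1}u)^2$ and (5.8). This gives
$$n\mathrm E\chi^2\le\tau^2\ell+1/\tau.$$
Taking $\tau=\ell^{-1/3}$, we conclude that
$$\mathrm{Var}(u'G_mu)\le V:=\min\{L,2\ell^{1/3}\}\qquad\text{for all }|u|=1,\ m\le n.\tag{5.9}$$

*Step 4: the mean.* Now let $F=G_{n-1}$ and $H=\mathrm EF$. Operator convexity of the inverse gives $H\in\mathcal K$. By (5.6),
$$\|H-\mathrm EG_n\|\le\frac1n,\qquad I-\mathrm EG_n=n\,\mathrm E\frac{FWW'}{1+W'FW}.$$
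By independence,
$$HM(H)=n\,\mathrm E\frac{FWW'}{1+W'HW}.$$
The two weights differ by
$$\delta:=\Big|\frac1{1+W'FW}-\frac1{1+W'HW}\Big|\le\frac54\,|e'(F-H)e|.$$
Since (5.9) holds for every fixed direction, $\mathrm E(\delta^2\mid W)\le\frac{25}{16}V$. For unit vectors $u,v$, the Cauchy–Schwarz inequality now gives
$$\big|u'\{I-\mathrm EG_n-HM(H)\}v\big|\le\{n\mathrm E(u'FW)^2\}^{1/2}\{n\mathrm E[(v'W)^2\delta^2]\}^{1/2}\le\tfrac54\kappa\sqrt V.$$
Therefore $\|I-H(I+M(H))\|\le\sqrt V+1/n$. Multiplying on the right by $\Phi(H)$ gives the same bound for $\|\Phi(H)-H\|$. By (5.7),
$$\|\mathrm EG_n-K\|\le2\sqrt V+3/n.$$
Together with (5.9), this bounds the mean squared error by $9V+18/n^2$, which proves the upper bound.

*Step 5: the lower bound.* By (5.6), $\mathrm E(u'G_nu\mid W_n)=u'Hu-g(W_n)$, where
$$g(x)=\mathrm E\frac{(x'Fu)^2}{1+x'Fx}\ge\frac{(x'Hu)^2}{1+|x|^2},\qquad\mathrm Eg(W)\le\frac\kappa n.$$
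The centered conditional expectations of $u'G_nu$ given the individual $W_i$ are mutually orthogonal projections. Hence $\mathrm{Var}(u'G_nu)\ge n\,\mathrm{Var}\,g(W)$.

Given a unit vector $v$, choose $u=H^{-1}v/|H^{-1}v|$. Then $Hu=cv$ with $c\ge4/5$, and
$$\mathrm{Var}(u'G_nu)\ge\Big(\frac45\Big)^4n\,\mathrm E\Big[\Big(\frac{(v'X)^2}{nt+|X|^2}\Big)^2\Big]-\frac{\kappa^2}n.$$
Use $nt+|X|^2\le t(n+|X|^2)$ and $(4/5)^4>2/5$, and take the supremum over $v$. $\square$

5.6. *Proofs of Proposition 1 and Theorem 4(2).* Step 1 above gave existence and uniqueness of $K(t)$. To construct $\mu$, fix $n$, $d$ and the law of $X$. Let $\omega$ be uniform on the unit sphere of $\mathbf R^m$ and independent of $X$. Consider $nm$ observations of
$$X^{(m)}=\sqrt m\,X\otimes\omega.$$
This vector has covariance $\Sigma\otimes I_m$, and the corresponding equation (4.1) is solved by $K(t)\otimes I_m$.

Given $X$, each unit marginal of $X^{(m)}$ has second moment at most $|X|^2$ and fourth moment at most $3|X|^4$. The quantity $L$ for this model is therefore at most
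$$\mathrm E\min\{|X|^2,\ 3|X|^4/(nm)\},$$
which tends to zero as $m\to\infty$.

Let $\mu^{(m)}$ be the expectation of the projection-valued spectral measure of its sample covariance matrix, compressed to $\mathbf R^d\otimes e_1$. These measures have total mass $I$ and first moment $\Sigma$, so they are tight. By Theorem 4(1),
$$\int\frac t{t+x}\,\mu^{(m)}(dx)\to K(t),\qquad t\ge4.$$
Any weak limit point is the required $\mu$. It is unique by analyticity and uniqueness of Stieltjes transforms.

For the same reason, a signed measure on $[0,\infty]$ that annihilates $1$ and all $t/(t+x)$, $t\ge4$, is zero. These functions thus span a dense subspace of $\mathcal C$. Hence the upper bound in Theorem 4(1) shows that (a) implies (c). Since $f$ is bounded, (c) implies (b). The lower bound with $t=4$ shows that (b) implies (a). $\square$

5.7. *Proof of Corollary 4.* Consider the $[0,1]$-valued functions with Lipschitz constant at most $2/\delta$ and support in $[0,M+\delta]$. They form a compact subset of $\mathcal C$. By Theorem 4(2) and a finite net, $\int f\,d(\nu_u-\mu_u)\to0$ uniformly over this subset.

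For an interval $B$ as in (i), choose trapezoidal functions $f_-\le1_B\le f_+$ in the subset that agree with $1_B$ at every sample eigenvalue. This gives (i) for $u=v$, and polarization gives the general case.

For $\hat\lambda_i\le M$, part (ii) follows by using a triangular function centered at $\hat\lambda_i$, of height 1 and half-width $\delta$. For $\hat\lambda_i>M$, we have $(u'\hat u_i)^2\le u'Su/M$, and $\mathrm Eu'Su\le1$. Let $M\to\infty$. $\square$
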